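# Exponential scaling and synchronization in a ring of chaotic oscillators with switched drive couplings

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a ring of $N$ diffusively coupled chaotic oscillators that receives $m$ couplings from an identical external drive. Fixed couplings can synchronize only a number of oscillators proportional to $m$. Here the couplings act on the full state and may be reconnected to arbitrary oscillators, provided that each configuration is kept for at least a time $\tau$. We prove that two couplings then synchronize a ring of any size, however large $\tau$ is. For vector diffusive coupling we determine the smallest critical coupling strength over all switching schedules. It is $\varepsilon_c=\exp[\gamma_mN+o(N)]$, with an explicit exponent. In particular $\gamma_2=\lambda\tau/2$, and $\gamma_m\simeq4\lambda\tau/(m+1)^2$ for large $m$, where $\lambda$ is the largest Lyapunov exponent of the drive. The synchronizable size at a given large coupling strength is therefore quadratic in the number of couplings. For two couplings, the same exponent suffices when the initial errors are large. We also prove global synchronization for Lorenz rings of any size whose internal coupling is through $x$ alone.

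## I. Introduction

Rings of identical oscillators are a standard setting for chaos synchronization [1,2]. Their synchronous state has a size instability: diffusion damps long waves too weakly to compensate for the chaotic growth of errors [3,4].

Senthilkumar, Muruganandam, Lakshmanan and Kurths [5] examined how an external drive affects this limit. Their simulations of $x$-coupled Rössler and Lorenz rings showed that, if one drive coupling synchronizes $N_c$ oscillators, then $m$ equally spaced couplings synchronize $mN_c$. For small rings they also fitted the critical coupling strength to a law $\varepsilon_c=\varepsilon_0e^{\gamma N}$.

Fixed drive couplings are the subject of pinning control, in which stability is expressed through the spectrum of a pinned Laplacian [6]. One pinned node is enough if the internal coupling may be increased [7], and the choice of pinned nodes has been studied in detail [8]. At a given internal coupling, however, no placement and no coupling strength can improve on a size proportional to $m$ (see Eq. (3) below). Two fixed actuators can stabilize a large lattice when they use the state of the whole lattice [9]. A drive coupling uses only the error at its own site.

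Several studies allow the couplings to move. Porfiri and Fiorilli [10] introduced node-to-node pinning and analyzed it for fast switching. Han *et al.* [11] obtained sufficient conditions for Markovian switching, and applied them to slow switching among stable configurations and to fast switching with a stable average. Moving controllers have also been used for turbulence [12] and for parabolic equations [13]. Recent work shows that switching among unstable networks can produce synchrony [14]. To our knowledge, the least coupling strength needed for a large ring at a prescribed dwell time has not been determined.

In this paper we determine that strength to exponential order. The dwell time and the internal coupling stay fixed as $N$ grows, so every individual configuration is unstable. The exponential law, which cannot persist for fixed couplings, turns out to be the exact law for optimally switched ones. At a given large strength, the size $mN_c$ is replaced by a size of order $m^2\ln\varepsilon/(\lambda\tau)$.

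The optimal schedule consists of at most two trains of couplings moving in opposite directions. Opposite sweeps are familiar from pursuit problems [15]. Here the sweep is imperfect, since errors leak through a train, and the length of a train must be divided between increasing its speed and reducing this leak.

Section II describes the model and states the scaling relation. Section III constructs the schedule, and Sec. IV proves that no schedule does better. Section V treats large errors, the Lorenz and Rössler systems, and noise. Section VI gives a summary.

## II. Chaos synchronization in a ring driven through switched couplings

### A. Drive and response

Consider

$$
\dot X_0=F(X_0),\qquad
\dot X_j=F(X_j)+d\,\Gamma(X_{j+1}+X_{j-1}-2X_j)+\varepsilon_j(t)(X_0-X_j),
\tag{1}
$$

where $j=1,\dots,N$ is a cyclic index, $N>m$ and $d>0$. The drive has a bounded orbit with tangent propagator $\Phi(t,t')$ and largest Lyapunov exponent

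$$\lambda=\lim_{t\to\infty} t^{-1}\ln\|\Phi(t,0)\|>0 .$$

Except in Sec. V B, the matrix $\Gamma$ is the identity. This is the vector coupling of Refs. [1,4].

A *schedule* is a piecewise constant set $B(t)$ of at most $m$ sites, each of whose values is kept for at least a time $\tau$. Sites in $B(t)$ are called *pinned* and the others *free*. We put $\varepsilon_j(t)=\varepsilon$ at pinned sites and $\varepsilon_j(t)=0$ at free sites. A schedule need not be periodic, and it may depend on the whole orbit of the drive.

The propagator of the linearized error equation is the Kronecker product of $\Phi$ with the propagator of

$$
\dot u=A_{B(t)}u,\qquad
(A_Bu)_j=d(u_{j+1}+u_{j-1}-2u_j)-\varepsilon\,\mathbf 1_B(j)\,u_j .
\tag{2}
$$

The latter has nonnegative entries. Hence the conditional Lyapunov exponent (CLE) of the ring is

$$
\Lambda=\lambda+\limsup_{t\to\infty}\frac1t\ln\max_ju_j(t),\qquad u_j(0)=1 .
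$$

As in Ref. [5], the criterion for synchronization is $\Lambda<0$. Let $\Lambda_N(\varepsilon)$ be the infimum of $\Lambda$ over all schedules, and define

$$\varepsilon_c=\inf\{\varepsilon:\Lambda_N(\varepsilon)<0\}.$$

By the comparison principle, $u$ decreases when any coupling strength increases. Thus $\Lambda_N$ is nonincreasing, and allowing unequal or time-dependent strengths below $\varepsilon$ would not change it.

For comparison, a fixed set $B$ leaves a run of at least $\lceil N/m\rceil-1$ free sites. The lowest Dirichlet mode of this run gives

$$
\Lambda\ge\lambda-4d\sin^2\frac{\pi}{2\lceil N/m\rceil}\ge\lambda-\frac{\pi^2dm^2}{N^2}.
\tag{3}
$$

Fixed couplings therefore require $N<m\pi\sqrt{d/\lambda}$, whatever their strength.

### B. Scaling relation

Put $h(\theta)=2d(\cosh\theta-1)$ and

$$
R_m(g)=\max\big[\,sP+M-\tau h(P-M)\,\big].
\tag{4}
$$

The maximum is over integers $a,b\ge0$ and $s\ge1$ with $a+b+s=m+1$, and over real numbers $0\le P\le ag$ and $0\le M\le bg$. Also put

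$$E_s=\max_{\theta\ge0}[s\theta-\tau h(\theta)].$$

**Theorem 1.** *Fix $m\ge1$ and $d,\tau,\lambda>0$. For every $g>0$,*

$$
\lim_{N\to\infty}\Lambda_N(e^{gN})=\lambda-\frac{R_m(g)}{\tau}.
\tag{5}
$$

*If $\lambda\tau\notin\{E_1,\dots,E_m\}$, the equation $R_m(\gamma_m)=\lambda\tau$ has at most one root, and*

$$
\lim_{N\to\infty}\frac{\ln\varepsilon_c}{N}=\gamma_m ,
\tag{6}
$$

*where $\gamma_m=\infty$ if there is no root.*

Equation (5) is proved in Secs. III and IV. To deduce Eq. (6), note that $R_m$ is continuous and nondecreasing, with $R_m(0)=0$.

Suppose that $g_1<g_2$ are both roots, and take a maximizer of Eq. (4) at $g_1$. If $a,b\ge1$, then at $g_2$ we can raise $P$ and $M$ by the same amount and increase the value, which is a contradiction. So only one of the two variables is present. It maximizes a concave function without reaching its upper constraint at $g_2$, and the value is therefore some $E_s$.

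Outside these exceptional values the root is unique, and Eq. (5) with the monotonicity of $\Lambda_N$ gives Eq. (6). At an exceptional value, the same argument places $N^{-1}\ln\varepsilon_c$ asymptotically between the infimum and the supremum of the roots.

### C. Effect of additional couplings

*One coupling.* Here $R_1(g)=\max_{0\le\theta\le g}[\theta-\tau h(\theta)]$. If $\lambda\tau<E_1$, then $\gamma_1$ is the smaller root of

$$\gamma-2d\tau(\cosh\gamma-1)=\lambda\tau .$$

If $\lambda\tau>E_1$, then $\gamma_1=\infty$. The condition $\lambda\tau<E_1$ says that $1/\tau$ exceeds $\min_{\theta>0}[\lambda+h(\theta)]/\theta$, which is the linear spreading speed of errors [16].

*Two couplings.* All admissible triples have $as+b\le2$, so $R_2(g)\le2g$. Equality holds for $a=b=s=1$ and $P=M=g$. Thus, with no exceptional values,

$$
\varepsilon_c=\exp\big[\tfrac12\lambda\tau N+o(N)\big].
\tag{7}
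$$

There is no minimum speed, and the exponent does not depend on $d$.

*Many couplings.* For $m\ge2$ let

$$G_m=\Big\lfloor\frac{(m+1)^2}{4}\Big\rfloor,\qquad G'_m=\Big\lfloor\frac{(m+2)^2}{8}\Big\rfloor .$$

If $a\ge1$, then $as+b\le a(s+b)\le G_m$. If $a=0$, then $as+b\le m\le G_m$. On the other hand, the choice $a=b=\lfloor(m+3)/4\rfloor$ with $P=M=ag$ gives the value $a(m+2-2a)g=G'_mg$. Hence $G'_mg\le R_m(g)\le G_mg$, and

$$
\frac{\lambda\tau}{G_m}\le\gamma_m\le\frac{\lambda\tau}{G'_m}.
\tag{8}
$$

Next choose $b=0$, $a=\lfloor(m+1)/2\rfloor$ and $P=a\gamma_m$. This gives $\lambda\tau\ge G_m\gamma_m-\tau h(a\gamma_m)$, and $a\gamma_m=O(1/m)$ by Eq. (8). Therefore

$$
\gamma_m=\frac{4\lambda\tau}{(m+1)^2}\big[1+O(m^{-2})\big].
\tag{9}
$$

For fixed $m\ge2$ and $\varepsilon\to\infty$, Eq. (6) shows that the largest synchronizable ring has size asymptotic to $\gamma_m^{-1}\ln\varepsilon$. This is quadratic in $m$.

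## III. Overcoming size instability by moving the couplings

### A. One dwell interval

The first lemma shows that an upper bound on the errors can be changed at the pinned sites at little cost. Inequalities between vectors are componentwise.

**Lemma 1.** *Let $|B|\le m$, and let $U,U'$ be positive vectors that agree outside $B$. Suppose that in both vectors the ratio of neighboring entries is at most $\rho$, where $4d\rho\le\varepsilon$. Suppose also that $A_BU'\le\mu U'$ outside $B$, where $\mu\ge0$. Then*

$$
e^{\tau A_B}U\le e^{\mu\tau}(1+\kappa)U',\qquad
\kappa=\frac{4d\rho}{\varepsilon}+\rho^{2m}e^{-\varepsilon\tau/2}.
\tag{10}
$$

*Proof.* On $B$ we have $A_BU'\le(2d\rho-\varepsilon)U'\le0$. So $A_BU'\le\mu U'$ everywhere.

Let $W=\mathbf 1_BU$. On $B$ we have $A_BW\le-\varepsilon W/2$, and outside $B$ we have $A_BW\le2d\rho U'$. It follows that

$$
Z(t)=e^{\mu t}\Big\{\Big[1+\frac{4d\rho}{\varepsilon}\big(1-e^{-\varepsilon t/2}\big)\Big]U'+e^{-\varepsilon t/2}W\Big\}
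\tag{11}
$$

satisfies

$$
\dot Z=\mu Z+e^{(\mu-\varepsilon/2)t}\Big(2d\rho U'-\frac\varepsilon2W\Big)\ge A_BZ .
$$

Since $Z(0)\ge U$, comparison gives $e^{\tau A_B}U\le Z(\tau)$. Every pinned site is within distance $m$ of a free site, so $W\le\rho^{2m}U'$. This proves Eq. (10). ∎

### B. Two trains of couplings

Take $a,b,s,P,M$ admissible in Eq. (4). During the interval $[n\tau,(n+1)\tau)$, pin the sites

$$
B_n=\{ns+1,\dots,ns+a+s-1\}\cup\{-n-b,\dots,-n-1\}\pmod N .
\tag{12}
$$

The first train advances $s$ sites at each switch, and the second moves one site in the opposite direction. Together they use at most $a+s-1+b=m$ couplings. They are allowed to overlap.

For $k\ge1$, define $f_k$ on the integers by

$$f_k(j)=\min(j/k,1)\quad(0\le j\le N),\qquad f_k(j+N)=f_k(j)+1 .$$

Put $f_0=0$, and set

$$
\ln U^n_j=NPf_a(j-ns)+NMf_b(-j-n)-(P-M)j .
$$

This vector is $N$-periodic in $j$. Since $|f_k(j)-j/N|\le1$ for $k\ge1$,

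$$
\big|\ln U^n_j+n(sP+M)\big|\le N(P+M).
\tag{13}
$$

We check the hypotheses of Lemma 1 for $U=U^n$, $U'=U^{n+1}$ and $B=B_n$.

- The first term of $\ln U^n_j$ changes between $n$ and $n+1$ only if $j-ns\in[1,a+s-1]$ modulo $N$. The second changes only if $-j-n\in[1,b]$ modulo $N$. So $U=U'$ outside $B_n$.
- Neighboring ratios are at most $\rho=e^{gN+|P-M|}$.
- The first term of $\ln U'$ is nondecreasing in $j$, and it increases from $j$ to $j+1$ only if $j-ns\in[s,s+a-1]$. The second term is nonincreasing in $j$, and it increases from $j$ to $j-1$ only if $-j-n\in[1,b]$. In both cases $j$ is pinned.

At a free site, the last item gives $U'_{j+1}\le e^{-(P-M)}U'_j$ and $U'_{j-1}\le e^{P-M}U'_j$. We may therefore take $\mu=h(P-M)$.

Iterate Lemma 1 and use Eq. (13). Since $\max_ju_j$ does not increase between switches, we obtain

$$
\Lambda\le\lambda+h(P-M)-\frac{sP+M}{\tau}+\frac{\ln(1+\kappa)}{\tau}
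\tag{14}
$$

for every $N>m$ and every $\varepsilon\ge4d\rho$.

For $a=b=s=1$ and $P=M>\lambda\tau/2$, the right side is negative when $\varepsilon$ is large. Two couplings thus synchronize a ring of any size at any dwell time.

Now let $\varepsilon=e^{gN}$, and use a maximizer of Eq. (4) at some $g'<g$. Then $\kappa\to0$ as $N\to\infty$. Letting $g'\uparrow g$ proves the upper bound in Eq. (5).

## IV. Optimality among all schedules

Fix $g>0$, put $L=\ln\varepsilon=gN$, and take any schedule. Divide time into *steps* of length between $\tau$ and $2\tau$, on each of which the pinned set is constant. We follow

$$w_x=\ln u_x,\qquad \Sigma=\sum_xw_x .$$

The use of a mean logarithm to bound a diffusion from below goes back to Nash [17]. Throughout this section, the constants in $O(\cdot)$ depend only on $m,d,\tau,g$.

### A. Elementary estimates

At a free site,

$$
\dot w_x=d\big(e^{w_{x+1}-w_x}+e^{w_{x-1}-w_x}-2\big)\ge-2d .
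\tag{15}
$$

Suppose that $x$ and $y$ are joined by an arc with $\ell\le\ell_0$ edges and $k$ pinned sites, and that at least one endpoint is free. For $\tau/2\le t\le2\tau$ and $\varepsilon\ge2\ell_0/\tau$,

$$
(e^{tA_B})_{xy}=(e^{tA_B})_{yx}\ge d^{\ell}e^{-4d\tau-k}\Big(\frac{\tau}{2\ell_0}\Big)^{\ell-k}\varepsilon^{-k}.
\tag{16}
$$

To see this, expand the matrix exponential as a sum over paths and keep only the given arc. Its contribution is $d^\ell e^{-2dt}$ times the integral, over sojourn times adding up to $t$, of $\exp(-\varepsilon\times\text{time spent at pinned sites})$. Let a free endpoint take up the remaining time. Restrict the other sojourn times to $[0,1/\varepsilon]$ at pinned sites and to $[0,\tau/(2\ell_0)]$ at free sites. This gives Eq. (16).

Call $w_x(\text{start})-w_x(\text{end})$ the *loss* at $x$ over a time interval. In one step a free site loses at most $4d\tau$. A pinned site loses at most $2mL+O(1)$, by Eq. (16) applied to a trip to the nearest free site and back. Hence, for large $N$,

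$$
\text{the sum of all positive losses in one step is }O(N).
\tag{17}
$$

### B. A window of many steps

Let $K\ge2m$ be an integer, let $T$ be a positive multiple of $K$, and put $D=KT$. Call a step *separated* if no two of its pinned sites are at a distance in $(T/K,2D]$.

**Lemma 2.** *Consider $T$ consecutive steps, of which the first and the last are separated. For all $N$ above a threshold that depends on $K$ and $T$ but not on the schedule, the decrease of $\Sigma$ over these steps is at most $TN[R_m(g)+O(1/K)]$.*

*Proof.* We may assume that $\Sigma$ decreases. Write $B_1,\dots,B_T$ for the pinned sets. Call a site *touched* if it lies in one of them. There are at most $mT$ touched sites.

*Division into cells.* For an untouched site $x$, let $v_x$ be the total variation of $w_x$ over the window. By Eq. (15), $v_x$ is at most the net increase of $w_x$ plus $8d\tau T$. Since $\Sigma$ decreases, these net increases add up to at most the total loss at touched sites. Equation (17) then gives $\sum_xv_x=O(NT)$.

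The $D$ sets $\{o+iD:0\le i<\lfloor N/D\rfloor\}$, for $o=0,\dots,D-1$, are disjoint. At most $mT\le D/2$ of them contain a touched site. So one of them consists of untouched sites and has $\sum v_x=O(N/K)$. Its points divide the ring into *cells* of length less than $2D$.

Call a cell *active* if it contains a touched site. For an active cell $I=[l,r]$ put $\delta_I=v_l+v_r+C$. The constant $C$ is independent of $N$ and of the schedule, and is large enough to absorb the constants from Eqs. (15) and (16) with $\ell_0=2D$. For large $N$,

$$
\sum_{I\ \mathrm{active}}\delta_I=O(N/K).
\tag{18}
$$

*Height and displacement of a front.* Fix an active cell. Let $w_l$ and $w_r$ denote the endpoint values at the start of the window. Suppose that $J=w_r-w_l\ge0$; the other case is the mirror image.

For $2\le k\le T$, let $x_k$ be the leftmost site of $I$ that lies to the right of all of $B_1\cap I$ and is not in $B_2\cup\dots\cup B_{k-1}$. It exists because $r$ has these properties. Put

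$$
a_I=\min_{2\le k\le T}\big|B_k\cap[l,x_k]\big|,\qquad n_{I,k}=|B_k\cap I| .
$$

Choose a minimizing $k$. Follow the path that goes from $r$ to $x_k$ in step 1, rests there until step $k$, and then goes to $l$. It meets exactly $a_I$ pinned sites. Equations (15) and (16) give $J\le a_IL+\delta_I$. Thus $P_I=\min(J,a_IL)$ satisfies

$$
0\le J-P_I\le\delta_I .
\tag{19}
$$

Every site of $[x_2,x_T)$ is first pinned in some step $k$ with $2\le k\le T-1$, and it is then at or to the right of $x_k$. At least $a_I-1$ sites of $B_k\cap I$ lie strictly to the left of $x_k$. Therefore

$$
x_T-x_2\le\sum_{k=2}^{T-1}(n_{I,k}-a_I+1).
\tag{20}
$$

*Loss at touched sites.* Let $x\in I$ and $z\in\{l,r\}$, and write $[x,z]$ for the arc between them within $I$. Applying Eq. (16) in the first and last steps gives

$$
\begin{aligned}
w_x(\text{start})&\le w_z+L\,|B_1\cap[x,z]|+\delta_I,\\
w_x(\text{end})&\ge w_z-L\,|B_T\cap[x,z]|-\delta_I .
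\end{aligned}
\tag{21}
$$

Let $H_1$ and $H_T$ be the smallest intervals containing $B_1\cap I$ and $B_T\cap I$. They may be empty. Because the first and last steps are separated, each has at most $2T/K$ sites. Over all cells these intervals contain at most $4mT/K$ sites. By Eq. (21), each such site loses at most $2mL+2\delta_I$, for a total of $O(TN/K)$.

Now let $x\notin H_1\cup H_T$. In the first step, and again in the last, $x$ is joined to an endpoint of $I$ by a free arc. Its loss is therefore at most $J+2\delta_I\le P_I+3\delta_I$.

If $a_I=0$, then $P_I=0$. If $a_I\ge1$, the term $P_I$ is needed only for $x\in[x_2,x_T)$:

- If $x<x_2$, then $x$ lies to the left of $H_1$. Its initial value is at most $w_l+\delta_I$, and its final value is at least $w_l-\delta_I$.
- If $x\ge x_T$, then $x$ lies to the right of $H_T$, because $B_T$ meets $[l,x_T]$. Its initial value is at most $w_r+\delta_I$, and its final value is at least $w_r-\delta_I$.

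By Eqs. (18) and (20), the total loss at touched sites is at most

$$
\sum_{k=2}^{T-1}\sum_IP_I\,(n_{I,k}-a_I+1)+O(TN/K).
$$

Split the active cells into two classes, according to whether $w_r\ge w_l$. Let $NP$ and $NM$ be the sums of $P_I$ over the two classes, labeled so that $P\ge M$. Let $a$ and $b$ be the corresponding sums of $a_I$. Then $P\le ag$ and $M\le bg$.

For $k\ge2$ we have $a_I\le n_{I,k}$ and $\sum_In_{I,k}\le m$. Hence $s=m+1-a-b\ge1$. Since each $P_I\le NP$,

$$
\sum_IP_I(n_{I,k}-a_I+1)\le NP(m-a-b)+N(P+M)=N(sP+M).
$$

The touched sites thus lose at most $TN[sP+M+O(1/K)]$.

*Gain at untouched sites.* The differences $w_{x+1}-w_x$ add up to zero around the ring. By Eqs. (18) and (19), their sum over the inactive cells has absolute value $N[P-M+O(1/K)]$ throughout the window.

Sum Eq. (15) over the untouched sites. An edge between two untouched sites contributes $h(w_{x+1}-w_x)\ge0$. An edge between an untouched and a touched site contributes at least $-d$. Keep the edges in inactive cells and apply Jensen's inequality, padding with zeros to obtain $N$ terms. This gives

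$$
\frac{d}{dt}\sum_{x\ \mathrm{untouched}}w_x\ge N\,h\big(P-M+O(1/K)\big)-2dmT .
$$

Since $0\le P-M\le mg$, the untouched sites gain at least $TN[\tau h(P-M)-O(1/K)]$ over the window. Subtracting this gain from the loss at touched sites, and using Eq. (4), proves the lemma. ∎

### C. Choice of the windows

Consider the first $n$ steps and the $K$ scales $T=K^{3i}$, $i=1,\dots,K$. The corresponding intervals $(T/K,2KT]$ are disjoint. A step has fewer than $m^2$ pairs of pinned sites, so it fails to be separated at fewer than $m^2$ scales. At some scale, therefore, at most $m^2n/K$ of the steps are not separated.

At that scale, at most $2m^2n/K$ windows of $T$ steps have a first or last step that is not separated. Sort the windows by their starting index modulo $T$. Some class contains at most $2m^2n/(KT)$ such windows. The other windows of this class are disjoint, and they cover all but at most $2m^2n/K+2T$ steps.

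Apply Lemma 2 to these windows and Eq. (17) to the remaining steps. For $N$ larger than a threshold depending on $K$, at the end $t_n\ge n\tau$ of step $n$,

$$
\ln\max_xu_x(t_n)\ge\frac{\Sigma(t_n)}N\ge-n\big[R_m(g)+O(1/K)\big]-O(K^{3K}).
$$

Letting $n\to\infty$ gives $\Lambda\ge\lambda-R_m(g)/\tau-O(1/K)$, uniformly over schedules. Now let $N\to\infty$ and then $K\to\infty$. This gives the lower bound in Eq. (5) and completes the proof of Theorem 1.

## V. Synchronization from large errors

Errors can grow considerably between two visits of a train. It is therefore useful to go beyond the linear criterion. Below, $\xi_j=X_j-X_0$, and $D^+$ denotes the upper right derivative.

### A. Vector coupling

Assume that $F$ is $C^2$ and has a compact, convex, forward invariant set $\mathcal S$ that contains the drive. For the Lorenz system, any sufficiently large trapping ellipsoid will do [18].

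Assume also that, for every $\eta>0$,

$$
\|\Phi(t,t')\|\le C_\eta\, e^{(\lambda+\eta)(t-t')+\eta t'},\qquad 0\le t'\le t .
$$

This holds for Lyapunov regular orbits, and hence for almost every orbit of an ergodic measure with largest exponent $\lambda$ [19].

**Theorem 2.** *Let $m\ge2$ and $g>\lambda\tau/G'_m$. Use the schedule (12) with $a=b=\lfloor(m+3)/4\rfloor$ and $\varepsilon=e^{gN}$. For the given drive orbit and all sufficiently large $N$, the errors tend to zero exponentially from every initial state in $\mathcal S^N$.*

For $m=2$ the condition is $g>\lambda\tau/2$, which is exactly the linear threshold (7).

*Proof.* The coupling terms point into $\mathcal S$, so the ring stays in $\mathcal S^N$. Introduce the Lyapunov norm

$$|\xi|_t=\sup_{t'\ge t}e^{-(\lambda+\eta)(t'-t)}|\Phi(t',t)\xi| ,$$

which satisfies $|\xi|\le|\xi|_t\le C_\eta e^{\eta t}|\xi|$. Put $q_j=|\xi_j|_t$. The nonlinear remainder is $O(|\xi_j|^2)$, so the triangle inequality gives

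$$
q_j\le Ce^{\eta t},\qquad
D^+q_j\le\big[\lambda+\eta+Ce^{\eta t}\min(q_j,1)\big]q_j+(A_Bq)_j ,
\tag{22}
$$

with $C\ge1$ independent of $N$.

Choose $g'\in(\lambda\tau/G'_m,g)$. Use the vectors $U^n$ of Sec. III with $P=M=ag'$, so that $\rho=e^{g'N}$. During the $n$th dwell interval, $U^n$ and $U^{n+1}$ are constant on each run of free sites. Put

$$c=G'_mg'/\tau-\lambda>0,\qquad \mu=\lambda+2\eta .$$

Let $t_1$ be the first multiple of $\tau$ above $8mgN/c$, and set

$$
\bar q=Ce^{\eta t_1},\qquad q_*=\frac{\eta e^{-\mu\tau}}{3\bar q},\qquad Q=\frac{\bar q}{q_*}.
$$

Fix $\eta<\min(1,c/16)$ so small that $Q\rho/\varepsilon\to0$ as $N\to\infty$. Then also $\bar q/\varepsilon\to0$ and $Q\kappa\to0$.

Say that a positive vector $U$ *controls* $q$ if $q_j\le U_j$ at every site where $U_j\le q_*$. Up to time $t_1$, this implies $q\le QU$ at all sites.

Suppose that $U=\alpha U^n$ controls $q$ at a time $n\tau<t_1$, and put $U'=\alpha U^{n+1}$. We claim that $e^{\mu\tau}(1+Q\kappa)U'$ controls $q$ at time $(n+1)\tau$.

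Let $\Omega$ consist of the pinned sites and the free sites with $U_j\le q_*$. Define $Z$ by Eq. (11), with $\rho$ and $W$ replaced by $Q\rho$ and $QW$. Initially $q\le Z$ on $\Omega$. Outside $\Omega$ we have $q\le\bar q\le QZ$ throughout the interval. We check that $Z$ is a supersolution of Eq. (22) on $\Omega$.

- A free site of $\Omega$ has both neighbors in $\Omega$. At such a site $Z_j\le2e^{\mu\tau}q_*<\eta/\bar q$, so the bracket in Eq. (22) is at most $\mu$. Since $A_BU'\le0$, the computation in Lemma 1 gives $\dot Z_j\ge\mu Z_j+(A_BZ)_j$.
- At a pinned site, the right side of Eq. (22), evaluated on these upper bounds, is at most $(\mu+\bar q+2dQ\rho-\varepsilon)Z_j\le-\varepsilon Z_j/2\le\dot Z_j$.

Thus $q\le Z$ on $\Omega$, and $Z(\tau)\le e^{\mu\tau}(1+Q\kappa)U'$. The last vector exceeds $q_*$ outside $\Omega$, so the claim follows.

Start with $\alpha=Ce^{mgN}$, which gives $q(0)\le\alpha U^0$ by Eq. (13). For large $N$, the vector produced by this recursion at time $t=n\tau$ is at most

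$$C\exp[2mgN-(c-3\eta)t].$$

For $t\ge t_1$ this is at most $Ce^{-ct/2}$. At time $t_1$ it is below $q_*$, so it bounds $q$ at every site.

After $t_1$, the bracket in Eq. (22) is at most $\mu$ as long as $\max_jq_j\le\eta e^{-\eta t}/C$. While this holds, Lemma 1 propagates the same bound from one switch to the next, and $\max_jq_j$ grows by at most $e^{\mu\tau}$ in between. For large $N$ the bound stays strictly below $\eta e^{-\eta t}/C$. It therefore holds for all later times. ∎

### B. Coupled Lorenz and Rössler systems

The rings of Ref. [5] have $\Gamma=\mathrm{diag}(1,0,0)$. The trains also remove the size limit for these rings.

**Theorem 3.** *Let $\Gamma$ be symmetric with eigenvalues in $[0,1]$. Suppose that*

$$\xi\cdot[F(X_0(t)+\xi)-F(X_0(t))]\le\nu(t)|\xi|^2\quad\text{for all }\xi,$$

*where $\nu$ is bounded and has upper time average $\bar\nu$. If $R_m(g)>(\bar\nu+2d)\tau$, then for all large $N$ a schedule (12) with $\varepsilon=e^{gN}$ synchronizes the ring from every initial state.*

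*Proof.* Drop the nonpositive term $-2d\,\xi_j\cdot\Gamma\xi_j$ and use $\|\Gamma\|\le1$. Then $q_j=|\xi_j|$ satisfies

$$D^+q\le(\nu+2d)q+A_Bq .$$

By comparison, the growth rate of $q$ is bounded by Eq. (14) with $\lambda$ replaced by $\bar\nu+2d$. For a maximizer of Eq. (4) at $g'$ slightly below $g$, this bound is negative when $N$ is large. ∎

For $m\ge2$ it is enough that $g>(\bar\nu+2d)\tau/G'_m$. Equation (14) also gives a finite sufficient strength for each $N>m$.

For the Lorenz system with parameters $\sigma,r,\beta>0$, the cubic terms cancel:

$$
\xi\cdot[F(X_0+\xi)-F(X_0)]=-\sigma\xi_x^2-\xi_y^2-\beta\xi_z^2+(\sigma+r-z_0)\xi_x\xi_y+y_0\xi_x\xi_z .
$$

We may take $\nu=\frac12[(\sigma+r-z_0)^2+y_0^2]^{1/2}$. Two switched couplings therefore globally synchronize an $x$-coupled Lorenz ring of any size, at any dwell time.

For the Rössler system, the same proof applies to the linearized equations, with $\nu$ the largest eigenvalue of the symmetric part of $DF(X_0)$. It gives a negative CLE for rings of any size.

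### C. Effect of noise

Additive noise that is common to the drive and the ring cancels from the error equations. Theorem 1 then holds with $\lambda$ equal to the Lyapunov exponent of the noisy drive, provided that this exponent exists and is positive.

Independent noise and parameter mismatch are not covered. Since errors are amplified between visits of the trains, we expect these effects to limit the size attainable in an experiment.

## VI. Summary and conclusion

We have found the optimal way, to exponential order in $N$, to synchronize a vector-coupled ring with $m$ drive couplings and dwell time $\tau$. The critical strength is $\exp[\gamma_mN+o(N)]$, with $\gamma_m$ determined by Eq. (4). One coupling achieves such a law only if it can outrun the spreading of errors. Two couplings achieve it at every dwell time, with $\gamma_2=\lambda\tau/2$, and the same exponent suffices for large initial errors. With more couplings the synchronizable size grows quadratically in $m$, whereas fixed couplings allow only linear growth.

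Our drive couplings act on every variable of the pinned oscillator. Drive couplings through $x$ alone, as simulated in Ref. [5], are not covered. When only the internal coupling is through $x$, Theorem 3 gives a sufficient exponent of order $\tau/m^2$, and the optimal exponent for that case remains to be found.
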